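\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\restriction}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bL}{{\bf L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bqz}{{\mathbb Q}^0_\lambda}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\cl}{cl}
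\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Win}{Win}
\DeclareMathOperator{\Char}{Char}

\begin{document}

\title{Very reasonable ultrafilters for which Odd wins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah characterized the weakly reasonable ultrafilters on a strongly
inaccessible cardinal by a game. By collapsing an inaccessible,
Ros{\l}anowski and Shelah obtained a very reasonable ultrafilter on
$\omega_1$ for which the characterization fails. We show that, over any
ground model, Cohen forcing adds such an ultrafilter on any regular
uncountable cardinal which is not strongly inaccessible. Such ultrafilters
also exist under PFA. They are ruled out by $\diamondsuit^+$, but not by
$\diamondsuit^*$.
\end{abstract}

\maketitle

\section{Introduction}
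Shelah \cite{Sh:830} proposed {\em very reasonable ultrafilters\/} as
analogues of $P$--points on a regular uncountable cardinal $\lambda$. One
half of the definition keeps the ultrafilter far from the club filter, and
the other half asks for a highly directed generating system. This paper is
about a game which tests the first half.

\begin{definition}[Shelah {\cite[Def. 1.4, 2.5]{Sh:830}}]
Let $D$ be a uniform ultrafilter on $\lambda$. For
$f\in{}^\lambda\lambda$ and $C\subseteq\lambda$ put
$B(f,C)=\bigcup_{\delta\in C}[\delta,\delta+f(\delta))$.
\begin{enumerate}
\item $D$ is {\em weakly reasonable\/} if each non-decreasing unbounded
$f\in{}^\lambda\lambda$ admits a club $C$ with $B(f,C)\notin D$.
\item $D$ is {\em very reasonable\/} if, in addition, $D=\fil(H)$ for a
$({<}\lambda^+)$--directed family $H\subseteq\bqz$ (see
Definition \ref{local}).
\item In the game $\Game_D$, two players build an increasing continuous
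sequence $\langle\alpha_i:i<\lambda\rangle$ in $\lambda$. Even picks the
terms $\alpha_{2i}$ (at limit stages her move is forced) and Odd picks the
terms $\alpha_{2i+1}$. Odd wins exactly when
$\bigcup_{i<\lambda}[\alpha_{2i},\alpha_{2i+1})\in D$.
\end{enumerate}
\end{definition}

We consider two incompatible statements.
\begin{description}
\item[$\Char(\lambda)$] For every uniform ultrafilter $D$ on $\lambda$, Odd
has a winning strategy in $\Game_D$ if and only if $D$ is not weakly
reasonable.
\item[$\Win(\lambda)$] There is a very reasonable ultrafilter $D$ on
$\lambda$ such that Odd has a winning strategy in $\Game_D$.
\end{description}
By \cite[Prop. 1.6]{Sh:830}, the ``if'' part of $\Char(\lambda)$ is always
true, and $\Char(\lambda)$ holds for strongly inaccessible $\lambda$. In the
final theorem of \cite{RoSh:889}, Ros{\l}anowski and Shelah forced
$\Win(\omega_1)$ by a proper iteration which seals the branches of trees and
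turns an inaccessible cardinal into $\omega_2$. We know of no later
improvement of that result. Here we remove the inaccessible and treat every
cardinal at which the conclusion is possible.

\begin{theorem}\label{main}
Let $\lambda$ be a regular uncountable cardinal.
\begin{enumerate}
\item If $\lambda$ is not strongly inaccessible and $\mu>2^{<\lambda}$ is a
cardinal, then $\Add(\lambda,\mu)$ forces $\Win(\lambda)$.
\item If $2^\lambda=\lambda^+$ and there is no weak Kurepa tree on
$\lambda$, then $\Win(\lambda)$ holds. In particular, {\rm PFA} implies
$\Win(\omega_1)$.
\item $\diamondsuit^+_\lambda$ implies $\Char(\lambda)$. Also,
$\Char(\lambda)$ holds in $\bL$ and in its extensions by
$\Add(\lambda,\mu)$ for $\mu\leq\lambda$.
\item If {\rm ZFC} is consistent, then so is
${\rm ZFC}+\diamondsuit^*_{\omega_1}+\Win(\omega_1)$.
\item Relative to an inaccessible cardinal, it is consistent that
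$2^{\aleph_1}=\aleph_2$, there is no Kurepa tree, and $\Char(\omega_1)$
holds.
\end{enumerate}
\end{theorem}

Part (1) assumes nothing about cardinal arithmetic, and the forcing
preserves all cardinals when $\lambda^{<\lambda}=\lambda$. The remaining
parts show how little room is left. By (3), $\Win(\lambda)$ is not a theorem
of ZFC and the bound on $\mu$ in (1) cannot be lowered. By (4), we cannot
replace $\diamondsuit^+$ by $\diamondsuit^*$ in (3). By (5), we cannot drop
the word ``weak'' in (2). A preprint version of \cite{Sh:830} states, without
proof, that $\diamondsuit^*_\lambda$ suffices for $\Char(\lambda)$. Part (4)
refutes this at $\omega_1$, while Proposition \ref{cases} confirms it when
$\theta^{\aleph_0}<\lambda$ for all $\theta<\lambda$.

Section 2 replaces strategies by simpler objects and proves (3). Section 3
sets up generating systems and proves (2). Part (1) is proved in Section 4,
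where we also obtain a model in which $\Char(\lambda)$ holds only at
inaccessible cardinals. Section 5 contains the models for (4) and (5).
\medskip

\noindent{\bf Notation:}\quad For undefined notions see Jech \cite{J}.
\begin{enumerate}
\item Throughout, $\lambda$ is regular and uncountable. A sequence
$\bar\cA=\langle\cA_\delta:\delta<\lambda\rangle$ is {\em thin\/} if
$\cA_\delta\subseteq\cP(\delta)$ and $|\cA_\delta|<\lambda$ for all
$\delta$.
\item $\diamondsuit^*_\lambda$ provides a thin sequence, with
$|\cA_\delta|\leq|\delta|+\aleph_0$, such that each $X\subseteq\lambda$ has a
club $E$ with $X\cap\delta\in\cA_\delta$ for all $\delta\in E$. In
$\diamondsuit^+_\lambda$ one also requires $E\cap\delta\in\cA_\delta$.
\item A {\em weak Kurepa tree on $\lambda$\/} is a tree of size and height
$\lambda$ with more than $\lambda$ branches of length $\lambda$.
\item In forcing, $q\geq p$ means that $q$ is stronger. Names carry a dot.
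$\Add(\lambda,\mu)$ adds $\mu$ Cohen subsets of $\lambda$ with conditions of
size $<\lambda$. Two conditions {\em disagree on $\dot X$\/} if, for some
$\beta$, one forces $\beta\in\dot X$ and the other forces
$\beta\notin\dot X$.
\end{enumerate}

\section{Replacing strategies by gauges}
We first associate with a strategy of Odd a family of sets which the
ultrafilter has to contain if the strategy is to win.

\begin{definition}
A {\em gauge\/} is a function $\rho:[\lambda]^{<\lambda}\to\lambda$ such
that $\rho(a)>\sup(a)$ and $\rho(a\cap\beta)\leq\rho(a)$ for all $a$ and
$\beta$. For an unbounded $X\subseteq\lambda$ we put
\[U(X)=U^\rho(X)=\{\alpha<\lambda:\rho(X\cap(\alpha+1))>\alpha\}.\]
\end{definition}

\begin{observation}\label{interval}
$[\delta,\rho(X\cap\delta))\subseteq U(X)$ for all $\delta$. In particular,
$U(X)$ contains the club of accumulation points of $X$.
\end{observation}

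\begin{proposition}\label{gauge}
Let $D$ be a uniform ultrafilter on $\lambda$. Odd has a winning strategy in
$\Game_D$ if and only if there is a gauge $\rho$ such that $U^\rho(X)\in D$
for every unbounded $X\subseteq\lambda$.
\end{proposition}

\begin{proof}
Given $\rho$, let Odd play $\alpha_{2i+1}=\rho(\{\alpha_{2j}:j\leq i\})$, and
let $X$ be the set of all moves of Even. If
$\alpha\in[\alpha_{2i+1},\alpha_{2i+2})$, then
$\rho(X\cap(\alpha+1))=\alpha_{2i+1}\leq\alpha$. Hence
$U(X)\setminus\alpha_0\subseteq\bigcup_i[\alpha_{2i},\alpha_{2i+1})$, and Odd
wins.

Conversely, fix a winning strategy. The {\em run of\/} $X\subseteq\lambda$ is
the play in which Odd follows the strategy and Even, whenever she has a
choice, takes the least member of $X$ above all previous moves. The run stops
if there is no such member. The run of a non-empty bounded set $a$ ends with
a move $\beta\geq\sup(a)$ of Odd, and we put $\rho(a)=\beta+1$. Let
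$\rho(\emptyset)=1$. The run of $X\cap\gamma$ is an initial segment of the
run of $X$, so $\rho$ is a gauge. Suppose that $X$ is unbounded, with run
$\langle\alpha_i:i<\lambda\rangle$. If
$\alpha\in[\alpha_{2i},\alpha_{2i+1})$, then the run of $X\cap(\alpha+1)$
contains $\alpha_{2i+1}$, so $\alpha\in U(X)$. Thus $U(X)\in D$.
\end{proof}

\begin{definition}
$(\boxtimes)_\lambda$ says that there is a thin sequence $\bar\cA$ with the
following property. Every club of $\lambda$ has finitely many unbounded
subsets $X_0,\ldots,X_n$ such that
$(\forall\delta<\lambda)(\exists j\leq n)(X_j\cap\delta\in\cA_\delta)$.
\end{definition}

\begin{proposition}\label{box}
$(\boxtimes)_\lambda$ implies $\Char(\lambda)$.
\end{proposition}

\begin{proof}
Suppose that Odd has a winning strategy in $\Game_D$, and let $\rho$ be given
by \ref{gauge}. Choose a non-decreasing unbounded $f$ such that
$f(\delta)\geq\rho(a)$ for all $a\in\cA_{\delta+1}$. Given a club $C$, take
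$X_0,\ldots,X_n\subseteq C$ as in $(\boxtimes)_\lambda$. Let
$\alpha\in\bigcap_jU(X_j)\setminus\min(C)$ and
$\delta=\max(C\cap(\alpha+1))$. For some $j$ the set
$a=X_j\cap(\alpha+1)=X_j\cap(\delta+1)$ lies in $\cA_{\delta+1}$, so
$\delta\leq\alpha<\rho(a)\leq f(\delta)$. Therefore $B(f,C)\in D$ for every
club $C$, and $D$ is not weakly reasonable. The other implication is
\cite[Prop. 1.6(2)]{Sh:830}.
\end{proof}

Cases (c) and (d) below use familiar arguments for $\diamondsuit^+$, due to
Rinot and Jensen respectively (see \cite[Sec. 1]{Ri}).

\begin{proposition}\label{cases}
Each of the following implies $(\boxtimes)_\lambda$:
\begin{enumerate}
\item[(a)] $\lambda$ is strongly inaccessible;
\item[(b)] $\diamondsuit^+_\lambda$;
\item[(c)] $\diamondsuit^*_\lambda$, and $\theta^{\aleph_0}<\lambda$ for all
$\theta<\lambda$;
\item[(d)] $\bV=\bL[A]$ for some $A\subseteq\lambda$, and $\lambda$ is a
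successor cardinal in $\bL$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to find a thin $\bar\cA$ such that every club $C$ has a subclub
$E$ with $E\cap\delta\in\cA_\delta$ for all $\delta\in E$. Indeed, if
$\delta\notin E$, then $E\cap\delta$ is empty or equals $a\cup\{\beta\}$ for
some $\beta<\delta$ and $a\in\cA_\beta$, and we may add all such sets to
$\cA_\delta$.

For (a) take $\cA_\delta=\cP(\delta)$. For (b) close the terms of the diamond
sequence under finite intersections. For (c) close them under countable
intersections, choose clubs $C=C_0\supseteq C_1\supseteq\ldots$ such that
$C_k$ is guessed at every point of $C_{k+1}$, and let $E=\bigcap_kC_k$.

For (d) let $\lambda=(\kappa^+)^{\bL}$. Given $C$, let $N_\delta$ be the
elementary submodel of $(L_{\lambda^+}[A],\in,A,C,\lambda)$ consisting of the
elements definable from ordinals below $\delta$. Then
$E=\{\delta\in(\kappa,\lambda):N_\delta\cap\lambda=\delta\}$ is a subclub of
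$C$. For $\delta\in E$ the model $N_\delta$ collapses to some
$(L_\beta[A\cap\delta],\in,A\cap\delta,C\cap\delta,\delta)$, where
$C\cap\delta\in L_\beta[A\cap\delta]$. This structure determines
$E\cap\delta$. Since it regards $\delta$ as a cardinal, $\beta$ is below the
first $\beta'<\lambda$ such that $L_{\beta'}$ contains a map from $\kappa$
onto $\delta$. So for a fixed $\delta$, fewer than $\lambda$ sets
$E\cap\delta$ arise as $C$ varies.
\end{proof}

Theorem \ref{main}(3) follows, because each of the models mentioned there
satisfies (a) or (d).

\section{Local ultrafilters and weak Kurepa trees}
It will be convenient to describe generating systems in topological terms.

\begin{definition}[Cf. \cite{Sh:830,RoSh:889}]\label{local}
\begin{enumerate}
\item $\cL$ is the set of all non-principal ultrafilters $d$ on ordinals
$\hgt(d)<\lambda$. We say that $d$ {\em concentrates on\/}
$A\subseteq\lambda$ if $A\cap\hgt(d)\in d$. The set of all such $d$ is
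$O(A)$.
\item $\bqz$ consists of the sets $r=\{d_i:i<\lambda\}\subseteq\cL$ such
that, for some increasing sequence $\langle\delta_i:i<\lambda\rangle$ in
$\lambda$, each $d_i$ concentrates on $[\delta_i,\delta_{i+1})$.
\item $\fil(r)=\{A\subseteq\lambda:|r\setminus O(A)|<\lambda\}$ and
$\fil(H)=\bigcup_{r\in H}\fil(r)$. We order $\bqz$ by letting $r\leq^*s$ when
$\fil(r)\subseteq\fil(s)$.
\end{enumerate}
\end{definition}

Restricting $d_i$ to $[\delta_i,\delta_{i+1})$ gives the strongly disjoint
families of triples used in \cite{RoSh:889}. Both presentations yield the
same filters.

The map $A\mapsto O(A)$ preserves finite intersections and complements. We
give $\cL$ the topology with the clopen base $\{O(A):A\subseteq\lambda\}$, and
we write $\cl$ for closure. (The set $\cl(r)$ is called $\Sigma(r)$ in
\cite{RoSh:889}.) The sets $O(a)$ with $a$ bounded already form a base. The
sets $O(\lambda\setminus\vare)$ for $\vare<\lambda$ will be called {\em
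tails}. A family is {\em centered\/} if its finite subfamilies have non-empty
intersections.

\begin{observation}\label{basic}
Let $r,s\in\bqz$.
\begin{enumerate}
\item If $A\in\fil(r)$, then
$\cl(r)\cap O(\lambda\setminus\vare)\subseteq O(A)$ for some $\vare<\lambda$.
\item If $|s\setminus\cl(r)|<\lambda$, then $r\leq^*s$.
\item Let $f$ be non-decreasing and let $C$ be a club. If each member of $r$
concentrates on $[\delta+f(\delta),\delta')$ for some consecutive members
$\delta<\delta'$ of $C$, then $\lambda\setminus B(f,C)\in\fil(r)$.
\end{enumerate}
\end{observation}

\begin{proof}
In (1), $r$ is included in the closed set $O(A\cup\vare)$ for some $\vare$.
Clause (2) follows from (1). The intervals in (3) are disjoint from $B(f,C)$.
\end{proof}

For each cardinal $\theta<\lambda$ fix an ultrafilter $e_\theta$ on
$[\theta]^{<\omega}$ containing the sets $\{u:i\in u\}$ for $i<\theta$. The
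{\em limit\/} of a system $\langle d_u:u\in[\theta]^{<\omega}\rangle$ in
$\cL$ is
\[d=\big\{a\subseteq\textstyle\sup_u\hgt(d_u):\{u:d_u\in O(a)\}\in
e_\theta\big\}\in\cL.\]
Call $\cF\subseteq\cL$ {\em rich\/} if it is closed under these limits and
meets $O(a)$ for every infinite bounded $a$. Thus $\cL$ is rich. If
$\lambda^{<\lambda}=\lambda$, then closing off gives a rich set of size
$\lambda$.

\begin{lemma}\label{compact}
If $\cF$ is rich, then every centered family of fewer than $\lambda$
relatively closed subsets of $\cF$ has non-empty intersection.
\end{lemma}

\begin{proof}
Let the family be $\{K_i:i<\theta\}$. Pick $d_u\in\cF\cap\bigcap_{i\in u}K_i$
and let $d$ be the limit. If $d\in O(A)$ and $i<\theta$, then $d_u\in O(A)$
for some $u\ni i$. So every neighbourhood of $d$ meets $K_i$, and $d\in K_i$.
\end{proof}

The plan of defining a strategy along an increasing chain of trees comes from
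\cite{RoSh:889}. The next theorem shows that it can be carried out without
forcing.

\begin{theorem}\label{wkh}
Assume that $2^\lambda=\lambda^+$ and there is no weak Kurepa tree on
$\lambda$. Then $\Win(\lambda)$ holds, and the ultrafilter is generated by a
$\leq^*$--increasing sequence of length $\lambda^+$.
\end{theorem}

\begin{proof}
Let $\langle A_\xi:\xi<\lambda^+\rangle$ list $\cP(\lambda)$, and let
$\langle f_\xi:\xi<\lambda^+\rangle$ list the non-decreasing members of
${}^\lambda\lambda$. Write $[\lambda]^{<\lambda}$ as the union of a
continuous increasing chain $\langle T_\xi:\xi<\lambda^+\rangle$, where
$T_0=\emptyset$, $|T_\xi|\leq\lambda$ and $T_\xi$ is closed under initial
segments. Let $\xi(a)$ be the $\xi$ with $a\in T_{\xi+1}\setminus T_\xi$. Let
$\lim(T_\xi)$ be the set of unbounded $X\subseteq\lambda$ whose proper
initial segments all lie in $T_\xi$. By our assumption,
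$|\lim(T_\xi)|\leq\lambda$.

We will choose $r_\xi\in\bqz$ and non-decreasing
$g_\xi\in{}^\lambda\lambda$ with $g_\xi(\delta)>\delta$ for all $\delta$.
These functions determine the gauge
\[\rho(a)=\sup\{g_{\xi(a\cap\beta)}(\sup(a)):\beta<\lambda\},\]
and $\rho\rest T_\xi$ depends only on $\langle g_\zeta:\zeta<\xi\rangle$. Our
demands are:
\begin{enumerate}
\item[(i)] $|r_\xi\setminus\cl(r_\zeta)|<\lambda$ for $\zeta<\xi$, and
$U(X)\in\fil(r_\xi)$ for $X\in\lim(T_\xi)$;
\item[(ii)] $\fil(r_\xi)$ contains $A_\xi$ or $\lambda\setminus A_\xi$, and
it contains $\lambda\setminus B(f_\xi,C)$ for some club $C$;
\item[(iii)] $g_\xi$ eventually dominates each $g_\zeta$ with $\zeta<\xi$,
and for every $\delta$ some member of $r_\xi$ concentrates on
$[\delta,g_\xi(\delta))$.
\end{enumerate}
At stage $\xi$, let $\cK$ consist of the tails, the sets $\cl(r_\zeta)$ for
$\zeta<\xi$, and the sets $O(U(X))$ for $X\in\lim(T_\xi)$.

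\begin{claim}
$\cK$ is centered.
\end{claim}

\begin{proof}[Proof of the Claim]
This is clear if $\xi=0$. Otherwise fix a finite subfamily, and let
$\zeta<\xi$ be at least as large as the indices of all the $r$'s occurring in
it. Let $\delta$ be a sufficiently large common accumulation point of the
$X$'s occurring in it. Pick $d\in r_\zeta$ concentrating on
$[\delta,g_\zeta(\delta))$. As $\delta$ is large, (i) shows that $d$ belongs
to the given tails and closures, and to $O(U(X))$ for those given $X$ which
lie in $\lim(T_\zeta)$. Any other given $X$ has an initial segment $a$ with
$\zeta\leq\xi(a)<\xi$. Again as $\delta$ is large,
$\rho(X\cap\delta)\geq g_{\xi(a)}(\delta)\geq g_\zeta(\delta)$. So
$d\in O(U(X))$ by \ref{interval}.
\end{proof}

List $\cK$ as $\langle K_i:i<\lambda\rangle$. By \ref{compact} we may choose
an increasing continuous sequence $\langle\delta_i:i<\lambda\rangle$ and
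$d_i\in\bigcap_{j\leq i}K_j$ concentrating on
$[\delta_i+f_\xi(\delta_i),\delta_{i+1})$. Let $r_\xi$ consist of $\lambda$
many $d_i$'s, either all inside or all outside $O(A_\xi)$. Then (i) and (ii)
hold (use \ref{basic}(3)), and we may pick $g_\xi$ satisfying (iii).

By \ref{basic}(2) the sequence $\langle r_\xi:\xi<\lambda^+\rangle$ is
increasing. By (ii) it generates a very reasonable ultrafilter $D$. Every
unbounded $X$ lies in some $\lim(T_\xi)$, so $U(X)\in D$. Now apply
\ref{gauge}.
\end{proof}

PFA implies that $2^{\aleph_1}=\aleph_2$ (see \cite[Ch. 31]{J}) and that there
is no weak Kurepa tree on $\omega_1$ (Baumgartner \cite{Ba}). This completes
the proof of Theorem \ref{main}(2).

\section{Adding Cohen subsets}
If $\lambda^{<\lambda}=\lambda$, then there are only $\lambda$ positions in
the game, and a strategy cannot be built in $\lambda^+$ steps as above. We
will instead fix the strategy in advance: Odd answers with an ordinal so large
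that the history of the play is enumerated below it. The ultrafilter is then
fitted to this strategy. The main tool is a version of Silver's branch
argument (see \cite[Ch. 27]{J}), related to Devlin's proof \cite{De} that
Cohen subsets destroy $\diamondsuit^*$.

\begin{lemma}\label{silver}
Assume that $\lambda$ is not strongly inaccessible, $\bar\cA$ is thin, $\bbQ$
is $({<}\lambda)$--complete and $G\subseteq\bbQ$ is generic over $\bV$. Let
$n<\omega$ and let $X_j\in\bV[G]\setminus\bV$ (for $j<n$) be subsets of
$\lambda$. Then, in $\bV[G]$:
\begin{enumerate}
\item $S=\{\delta<\lambda:(\forall j<n)(X_j\cap\delta\notin\cA_\delta)\}$ is
stationary;
\item if $\bbQ={}^{<\lambda}\lambda$, $c=\bigcup G$ and
$h\in{}^\lambda\lambda\cap\bV$, then $\{\delta\in S:c(\delta)=h(\delta)\}$ is
stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ force that $\dot X_j\notin\bV$ for $j<n$ and that $\dot C$ is a club.
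Any $q,q'\geq p$ have extensions which disagree on $\dot X_j$. Indeed, take
$\beta$ such that $q$ does not decide ``$\beta\in\dot X_j$'', extend $q'$ to
decide it, and extend $q$ to decide it the other way.

Let $\theta<\lambda$ be the least cardinal with $2^\theta\geq\lambda$. We
choose an increasing continuous sequence
$\langle\delta_i:i\leq\theta\rangle$ in $\lambda$, and conditions $q_s\geq p$
for $s\in{}^{\leq\theta}2$ which increase along branches. For $i<\theta$ and
$s\in{}^i2$ we demand that
\begin{itemize}
\item $q_{s0}$ and $q_{s1}$ disagree on each $\dot X_j$ at an ordinal below
$\delta_{i+1}$;
\item both force that $\dot C$ meets $(\delta_i,\delta_{i+1})$;
\item in case (2), both have length between $\delta_i$ and $\delta_{i+1}$.
\end{itemize}
The ordinal $\delta_{i+1}$ is chosen last, which is possible since
$|{}^i2|<\lambda$. At limit levels we take upper bounds, and in case (2) we
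take unions.

Let $\delta=\delta_\theta$. Each $q_z$ with $z\in{}^\theta2$ forces
$\delta\in\dot C$. For each $j<n$ and $a\in\cA_\delta$, at most one $q_z$
fails to force $\dot X_j\cap\delta\neq a$. Since
$|\cA_\delta|<\lambda\leq2^\theta$, some $q_z$ forces $\delta\in\dot S$. In
case (2) this $q_z$ has length exactly $\delta$, so we may append the value
$h(\delta)$ to it.
\end{proof}

We state the construction in a form which will be used again in Section 5.
Building an ultrafilter along a chain of Cohen extensions is a classical
method on $\omega$; see Roitman \cite{Ro}. For very reasonable ultrafilters,
Cohen genericity was used in \cite[Thm 2.14]{Sh:830}.

\begin{theorem}\label{chain}
Assume that $\lambda$ is not strongly inaccessible. Let
$\langle\bV_\xi:\xi<\lambda^+\rangle$ be an increasing, uniformly definable
sequence of inner models of {\rm ZFC}, and put
$\bV_{<\xi}=\bigcup_{\zeta<\xi}\bV_\zeta$. Suppose that
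\begin{enumerate}
\item[(a)] $\bV_0$ contains an enumeration $\langle a_i:i<\lambda\rangle$ of
$[\lambda]^{<\lambda}$, and every subset of $\lambda$ lies in some $\bV_\xi$;
\item[(b)] if $0<\xi<\lambda^+$, $\bar\cA\in\bV_{<\xi}$ is thin and
$X_j\in\bV_\xi\setminus\bV_{<\xi}$ (for $j<n<\omega$) are subsets of
$\lambda$, then there is $\delta<\lambda$ such that
$X_j\cap\delta\notin\cA_\delta$ for all $j<n$;
\item[(c)] the set $I$ of those $\zeta$ for which $\bV_{\zeta+1}$ is a generic
extension of $\bV_\zeta$ by ${}^{<\lambda}\lambda$ is unbounded in
$\lambda^+$.
\end{enumerate}
Then $\Win(\lambda)$ holds.
\end{theorem}

\begin{proof}
Let $\rho(a)$ be the least $\gamma>\sup(a)$ such that all the sets
$a\cap\beta$ (for $\beta<\lambda$) are in $\{a_i:i<\gamma\}$. Then
$\rho\in\bV_0$ is a gauge, and $|\{a:\rho(a)<\gamma\}|<\lambda$ for every
$\gamma<\lambda$.

In $\bV_0$ choose the ultrafilters $e_\theta$ and a rich set $\cF$ of size
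$\lambda$. By (a), $\cF$ is rich in $\bV$ as well. For the rest of the proof,
$O(A)$, tails, closed sets and closures are taken relative to $\cF$. The
topology has a base which lies in $\bV_0$, so all our models compute closures
correctly.

For $\zeta\in I$ regard the generic function as a map
$c_\zeta:\lambda\to\cF$, and consider the club
\[C_\zeta=\{\delta<\lambda:(\forall\beta<\delta)(\hgt(c_\zeta(\beta))\leq
\delta)\}.\]
For a sequence $\bar K=\langle K_i:i<\lambda\rangle\in\bV_\zeta$ of subsets
of $\cF$ put
\[r(\zeta,\bar K)=\Big\{c_\zeta(\delta):\delta\in C_\zeta\ \ \&\ \
c_\zeta(\delta)\in O(\lambda\setminus\delta)\cap\bigcap_{i\leq\delta}K_i
\Big\}\in\bV_{\zeta+1}.\]
Each $c_\zeta(\delta)$ listed here concentrates on $[\delta,\delta')$, where
$\delta'$ is the next member of $C_\zeta$. So if $r(\zeta,\bar K)$ meets every
tail, then it belongs to $\bqz$. Also,
\begin{enumerate}
\item[$(*)$] $|r(\zeta,\bar K)\setminus K_i|<\lambda$ for every $i<\lambda$.
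\end{enumerate}

We choose an increasing sequence $\langle\cK_\xi:\xi<\lambda^+\rangle$ such
that:
\begin{enumerate}
\item[(i)] $\cK_\xi$ is a maximal centered subfamily of
$\{K\in\bV_\xi:K\subseteq\cF\mbox{ is closed}\}$;
\item[(ii)] $\cK_\xi$ contains the tails, and it contains $O(U(X))$ for every
unbounded $X\subseteq\lambda$ in $\bV_\xi$;
\item[(iii)] if $\xi=\zeta+1$, $\zeta\in I$ and $\bar K\in\bV_\zeta$ is a
$\lambda$--sequence of members of $\cK_\zeta$, then $r(\zeta,\bar K)\in\bqz$
and $\cl(r(\zeta,\bar K))\in\cK_\xi$.
\end{enumerate}
We do not require $\cK_\xi\in\bV_\xi$. By maximality, $\cK_\xi$ is closed
under finite intersections, and it contains $O(A)$ or $O(\lambda\setminus A)$
for each $A\subseteq\lambda$ in $\bV_\xi$. At each stage it is enough to show
that the required sets, together with the earlier families, form a centered
family.
\medskip

\noindent{\sc Case 1:}\quad $\xi=0$.\\
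Finitely many sets $U(X)$ and $\lambda\setminus\vare$ have a club in common,
and hence an infinite bounded set. Now use the richness of $\cF$.
\medskip

\noindent{\sc Case 2:}\quad $\xi>0$ is not the successor of a member of $I$.\\
Let $\zeta<\xi$, $K\in\cK_\zeta$ and $X_j\in\bV_\xi\setminus\bV_{<\xi}$ for
$j<n$. In $\bV_\zeta$ choose $h:\lambda\to\cF$ with
$h(\delta)\in K\cap O(\lambda\setminus\delta)$, and define a thin sequence by
\[\cA^h_\delta=\{a\subseteq\delta:\rho(a)<\hgt(h(\delta))\}.\]
By (b) there is $\delta$ such that $X_j\cap\delta\notin\cA^h_\delta$ for all
$j<n$. By \ref{interval}, each $U(X_j)$ includes the interval
$[\delta,\hgt(h(\delta)))$, on which $h(\delta)$ concentrates. So
$h(\delta)\in K\cap\bigcap_{j<n}O(U(X_j))$.
\medskip

\noindent{\sc Case 3:}\quad $\xi=\zeta+1$ and $\zeta\in I$.\\
Let $K\in\cK_\zeta$, let $X_j\in\bV_\xi\setminus\bV_\zeta$ for $j<n$, and let
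$\bar K^\ell$ (for $\ell<m<\omega$) be sequences as in (iii). By
\ref{compact}, each of the sets
\[K\cap O(\lambda\setminus\delta)\cap\bigcap_{\ell<m}\bigcap_{i\leq\delta}
K^\ell_i\qquad(\delta<\lambda)\]
is non-empty. The sequence of these sets lies in $\bV_\zeta$, so it has a
choice function $h\in\bV_\zeta$. By (a), $\lambda$ is not strongly
inaccessible in $\bV_\zeta$. Hence \ref{silver}(2) gives $\delta\in C_\zeta$
such that $c_\zeta(\delta)=h(\delta)$ and $X_j\cap\delta\notin\cA^h_\delta$
for all $j<n$. As in Case 2 we conclude that
\[h(\delta)\in K\cap\bigcap_{j<n}O(U(X_j))\cap\bigcap_{\ell<m}
r(\zeta,\bar K^\ell).\]
Thus the family is centered. Taking tails for $K$, we also see that
$r(\zeta,\bar K^\ell)\in\bqz$.
\medskip

After the construction, let $\cK=\bigcup_\xi\cK_\xi$ and
$D=\{A\subseteq\lambda:O(A)\in\cK\}$. By (a), (i) and (ii), $D$ is a uniform
ultrafilter containing all the sets $U(X)$. So Odd has a winning strategy in
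$\Game_D$ by \ref{gauge}.

Let $H$ consist of all the sets $r(\zeta,\bar K)$ from (iii). Since $\cK$ is
centered, \ref{basic}(1) gives $\fil(H)\subseteq D$. Any $\lambda$--sequence
$\bar K$ of members of $\cK$ is coded by a subset of $\lambda$. Hence it is
as in (iii) for some $\zeta\in I$, and it yields $r=r(\zeta,\bar K)\in H$. We
use this three times.
\begin{itemize}
\item Given $A\in D$, let $K_i=O(A)$. Then $A\in\fil(r)$, so $D=\fil(H)$.
\item Given $r_i\in H$ for $i<\lambda$, let $K_i=\cl(r_i)$. By $(*)$ and
\ref{basic}(2), $r$ is above all the $r_i$. So $H$ is
$({<}\lambda^+)$--directed.
\item Given a non-decreasing $f$, let $K_i=O(\lambda\setminus(i+f(i)))$. By
\ref{basic}(3), $\lambda\setminus B(f,C_\zeta)\in\fil(r)$. So $D$ is weakly
reasonable.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\nu=(2^{<\lambda})^+$, so that
$\Add(\lambda,\mu)\cong\Add(\lambda,\mu)\times\Add(\lambda,\nu)$. This forcing
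is $({<}\lambda)$--complete and $\nu$--cc. Let $\bV_0$ be the extension by the
first factor. There $\lambda^{<\lambda}=\lambda$, $\nu=\lambda^+$, and
$\lambda$ is not strongly inaccessible. The second factor preserves these
facts. For $\xi<\nu$ let $\bV_\xi$ be the extension of $\bV_0$ by the first
$\xi$ coordinates of the second factor.

We apply \ref{chain} in the final model. Clause (a) follows from completeness
and the chain condition, and (c) is clear. For (b), choose $\zeta<\xi$ with
$\bar\cA\in\bV_\zeta$, and apply \ref{silver}(1) to the extension
$\bV_\zeta\subseteq\bV_\xi$.
\end{proof}

For $\lambda=\omega_1$ the first clause below is the theorem of
\cite{RoSh:889} without its large cardinal hypothesis.

\begin{corollary}
\begin{enumerate}
\item If $\lambda$ is not strongly inaccessible, then some
$({<}\lambda)$--complete (hence proper) forcing adds a $\leq^*$--increasing
sequence of length $\lambda^+$ generating a witness for $\Win(\lambda)$. Under
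{\rm GCH}, $\Add(\lambda,\lambda^+)$ is such a forcing.
\item Every model of {\rm GCH} has a cofinality-preserving class generic
extension in which {\rm GCH} holds and, for all regular uncountable $\lambda$,
\[\Win(\lambda)\iff\neg\Char(\lambda)\iff\lambda\mbox{ is not strongly
inaccessible.}\]
\end{enumerate}
\end{corollary}

\begin{proof}
A forcing which adds no $\lambda$--sequences of ordinals preserves any witness
$D=\fil(H)$ for $\Win(\lambda)$.

(1)\quad Force as in \ref{main}(1), and then, if necessary, with
$\Col(\lambda^+,2^\lambda)$. Now $|D|=\lambda^+$, so by directedness $H$
contains an increasing $\lambda^+$--sequence generating $D$.

(2)\quad Take the Easton support iteration which forces with
$\Add(\lambda,\lambda^+)$ at every infinite successor cardinal $\lambda$. By
the usual arguments it preserves ZFC, GCH and cofinalities. Stage $\lambda$
forces $\Win(\lambda)$, and the later stages add no $\lambda$--sequences.
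\end{proof}

\section{Forcing with a generic thin sequence}
In this section $\lambda=\omega_1$, and the ground model satisfies
$2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. We add a thin sequence
and turn it into a witness either for $\diamondsuit^*$ or for
$(\boxtimes)_{\omega_1}$. The first iteration is the usual one for
$\diamondsuit^*$. (That $\diamondsuit^*$ does not imply $\diamondsuit^+$ is
due to Jensen; see \cite[Sec. 1]{Ri}.) We use the standard fact that an
atomless $\sigma$--closed forcing of size $\aleph_1$ is equivalent to
$\Add(\omega_1,1)$.

\begin{definition}
Let $\bar\cA$ be thin, $\cA^*_\alpha=\bigcup_{\beta\leq\alpha}\cA_\beta$ and
$Y\subseteq\omega_1$.
\begin{enumerate}
\item $\bbQ^{\rm I}(\bar\cA,Y)$ consists of the closed bounded sets
$c\subseteq\omega_1$ such that $Y\cap\alpha\in\cA_\alpha$ for every
accumulation point $\alpha$ of $c$. It is ordered by end-extension.
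\item If $Y$ is a club, then $\bbQ^{\rm II}(\bar\cA,Y)$ consists of the
triples $(\gamma,a^0,a^1)$ such that $\gamma<\omega_1$,
$a^0,a^1\in\cA^*_\gamma\cap\cP(Y)$, and
\[(\forall\alpha\leq\gamma)(\exists\ell<2)(a^\ell\cap\alpha\in\cA^*_\alpha).\]
We let $(\gamma,a^0,a^1)\leq(\gamma',b^0,b^1)$ if $\gamma\leq\gamma'$ and
$b^\ell\cap\gamma=a^\ell$ for $\ell<2$.
\end{enumerate}
\end{definition}

In $\bbQ^{\rm II}$ one side may grow while the other stands still. The next
observation, and its mirror image, follow directly from the definition.

\begin{observation}\label{freeze}
If $(\gamma,a^0,a^1)$ and $(\gamma',b^0,b^1)$ are conditions,
$\gamma\leq\gamma'$ and $b^0\cap\gamma=a^0$, then $(\gamma',b^0,a^1)$ is a
condition above the first one.
\end{observation}

\begin{definition}
An {\em iteration of type\/} $t\in\{{\rm I},{\rm II}\}$ is a sequence
$\langle\bbP_\xi:1\leq\xi\leq\omega_2\rangle$ defined from
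$\bbP_\zeta$--names $\dot Y_\zeta$ (for $0<\zeta<\omega_2$) for subsets of
$\omega_1$, which in type II are clubs.

\noindent{\bf A condition} in $\bbP_\xi$ is a countable function $p$ with
$0\in\dom(p)\subseteq\xi$ such that
\begin{itemize}
\item $p(0)$ is a countable initial segment of a thin sequence all of whose
terms contain $\emptyset$ (the generic sequence is named $\dot\cA$);
\item if $0<\zeta\in\dom(p)$, then $p\rest\zeta\in\bbP_\zeta$, and
$p\rest\zeta$ forces that the ground model object $p(\zeta)$ belongs to
$\bbQ^t(\dot\cA,\dot Y_\zeta)$.
\end{itemize}
{\bf The order} is given by: $p\leq q$ if $\dom(p)\subseteq\dom(q)$ and
$q(\zeta)$ extends $p(\zeta)$ for all $\zeta\in\dom(p)$. We write $\bV_\xi$
for the extension by $\bbP_\xi$.
\end{definition}

We record four properties of these iterations.
\smallskip

$(\circledast)_1$\quad If $p\in\bbP_\xi$, $q\in\bbP_\zeta$, $\zeta<\xi$ and
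$q\geq p\rest\zeta$, then $q\cup p\rest[\zeta,\xi)$ is a condition above $p$.
So $\bbP_\zeta$ is a complete suborder of $\bbP_\xi$. By genericity, each
bounded subset of $\omega_1$ from $\bV$ lies in some $\cA_\alpha$. It follows
that the sets added at each coordinate are unbounded (in type II, add one
point to one side at a time).
\smallskip

$(\circledast)_2$\quad Two conditions which agree on their common domain have
their union as an upper bound. So the $\Delta$--system lemma gives the
$\aleph_2$--cc. Also $|\bbP_\xi|=\aleph_1$ for $\xi<\omega_2$. Hence every
subset of $\omega_1$ in the final model appears at an intermediate stage. By
bookkeeping we arrange that every subset (in type I) or every club (in type
II) is some $Y_\zeta$. In type I we also let $\dot Y_\zeta$ name $\emptyset$
for unboundedly many $\zeta$.
\smallskip

$(\circledast)_3$\quad Let $N\prec{\mathcal H}(\chi)$ be countable, with
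$\chi$ large, and let $N$ contain the iteration and $\xi$. Put
$\delta=N\cap\omega_1$. Call an increasing sequence
$\langle p_m:m<\omega\rangle$ in $\bbP_\xi\cap N$ {\em $N$--generic\/} if it
meets every dense open set from $N$. We define its {\em traces at\/} $\zeta$,
for $0<\zeta\in N\cap\xi$. In type I the trace is
$\{\beta<\delta:(\exists m)(p_m\rest\zeta\forces\beta\in\dot Y_\zeta)\}$. In
type II the traces are the unions $a^0_\zeta,a^1_\zeta$ of the two sides of
the conditions $p_m(\zeta)$.

Suppose that a countable $\cA\subseteq\cP(\delta)$ contains $\emptyset$ and
all the traces. Define $q$ on $N\cap\xi$ by
$q(0)=\bigcup_mp_m(0)\cup\{(\delta,\cA)\}$ and
\[q(\zeta)=\textstyle\bigcup_mp_m(\zeta)\cup\{\delta\}\ \mbox{ (type I)},
\qquad q(\zeta)=(\delta,a^0_\zeta,a^1_\zeta)\ \mbox{ (type II)}.\]
By induction on $\zeta\leq\xi$, $q\rest\zeta$ is a condition above every
$p_m\rest\zeta$. Indeed, the requirements at ordinals below $\delta$ are
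inherited from the $p_m$, and those at $\delta$ hold by the choice of $\cA$.
We call $q$ {\em the bound given by $\cA$}. In particular, no countable
sequences of ordinals are added. So cardinals and our two arithmetic
assumptions are preserved.
\smallskip

$(\circledast)_4$\quad If $1\leq\zeta<\xi$ and $p\in\bbP_\xi$ forces that
$\dot X\subseteq\omega_1$ is not in $\bV_\zeta$, then there are $q,q'\geq p$
with $q\rest\zeta=q'\rest\zeta$ which disagree on $\dot X$. Otherwise, by
$(\circledast)_1$, no two extensions of $p$ with compatible restrictions to
$\zeta$ disagree. Then $p$ forces that $\dot X$ is the set of all $\beta$ such
that $q\forces\beta\in\dot X$ for some $q\geq p$ with $q\rest\zeta$ in the
generic filter. This set lies in $\bV_\zeta$.

\begin{lemma}\label{tree}
Let $\bbP$ be a forcing notion, $p\in\bbP$, and let $\dot X_j$ (for
$j<n<\omega$) be names for subsets of $\omega_1$. Let
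${\sim_0}\supseteq{\sim_1}\supseteq\ldots$ be equivalence relations on the
conditions above $p$ such that, for all $k$ and $j$:
\begin{enumerate}
\item[(i)] if $q\sim_kq'$, then every extension of $q$ is
$\sim_k$--equivalent to an extension of $q'$;
\item[(ii)] every $q\geq p$ has two $\sim_k$--equivalent extensions which
disagree on $\dot X_j$.
\end{enumerate}
Let $N\prec{\mathcal H}(\chi)$ be countable and contain $\bbP$, $p$, each
$\dot X_j$ and each $\sim_k$. Then there are $p_s\geq p$ in $N$, for
$s\in{}^{<\omega}2$, such that
\begin{enumerate}
\item[(a)] $\langle p_{z\rest m}:m<\omega\rangle$ is $N$--generic for every
$z\in{}^\omega2$;
\item[(b)] if $s,t\in{}^m2$, $k\leq m$ and $s\rest k=t\rest k$, then
$p_s\sim_kp_t$;
\item[(c)] for each $j<n$, the sets
$x_{z,j}=\{\beta\in N\cap\omega_1:(\exists m)(p_{z\rest m}\forces
\beta\in\dot X_j)\}$ are distinct for distinct $z$.
\end{enumerate}
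\end{lemma}

\begin{proof}
Call a system indexed by ${}^m2$ {\em coherent\/} if it satisfies (b). We need
two remarks.

First, a strengthening of one term of a coherent system can be completed to a
coherent strengthening of the whole system. This is proved by induction on
$m$, for all decreasing sequences of relations satisfying (i). Split the
system into two halves according to $s(0)$. Treat the half containing the
given term by the inductive hypothesis for $\sim_1,\sim_2,\ldots$. By (i),
strengthen one term of the other half to be $\sim_0$--equivalent to the new
terms, and then treat that half in the same way.

Second, if $q\sim_mq'$, then $q$ and $q'$ have $\sim_m$--equivalent extensions
which disagree on $\dot X_j$. Take $q^0\sim_mq^1$ above $q$ which disagree at
some $\beta$. Take an extension of $q'$ equivalent to both, and strengthen it
to $q''$ deciding ``$\beta\in\dot X_j$''. One $q^\ell$ disagrees with $q''$,
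and by (i) it has an extension equivalent to $q''$.

Now let $p_{\langle\rangle}=p$. Given level $m$, start with the coherent system
$p_{s0}=p_{s1}=p_s$ and go through all $s\in{}^m2$ and $j<n$. Apply the second
remark to the current terms at $s0$ and $s1$. Install the new term at $s1$ by
the first remark, and then overwrite the term at $s0$ by its new partner.
Coherence is kept, as the two are $\sim_m$--equivalent. Finally, use the first
remark to move each term into the $m$th dense open set from $N$. Each step
involves finitely many members of $N$, so it can be done in $N$. By
elementarity, the disagreements occur at ordinals from $N$.
\end{proof}

\begin{lemma}\label{escape}
Let $1<\xi<\omega_2$. Suppose that $\bar\cB\in\bV_{<\xi}$ is thin and
$X_j\in\bV_\xi\setminus\bV_{<\xi}$ (for $j<n<\omega$) are subsets of
$\omega_1$. If the iteration has type II, assume that $n=1$. Then there is
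$\delta<\omega_1$ such that $X_j\cap\delta\notin\cB_\delta$ for all $j<n$.
\end{lemma}

\begin{proof}
Let $p\in\bbP_\xi$ force the assumptions, where $\dot\cB$ is a
$\bbP_{\zeta_0}$--name for a thin sequence and $1\leq\zeta_0<\xi$. We find an
extension of $p$ which forces the conclusion. Below, $N$ is a countable
elementary submodel containing the relevant objects, and
$\delta=N\cap\omega_1$.
\medskip

\noindent{\sc Case A:}\quad The type is I, or $\xi$ is a limit ordinal.\\
Extend $\zeta_0$ to a non-decreasing sequence
$\langle\zeta_k:k<\omega\rangle$ cofinal in $N\cap\xi$. (It is eventually
constant if $\xi$ is a successor.) Let $q\sim_kq'$ mean
$q\rest\zeta_k=q'\rest\zeta_k$. By $(\circledast)_1$ and $(\circledast)_4$,
Lemma \ref{tree} applies.

The traces of $\langle p_{z\rest m}:m<\omega\rangle$ at $\zeta$ depend only on
$z\rest k$, provided that $\zeta\leq\zeta_k$ in type I, or $\zeta<\zeta_k$ in
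type II. In the present case such a $k$ exists for each $\zeta\in N\cap\xi$.
So one countable set $\cA\ni\emptyset$ contains the traces of all the
branches. Let $q_z$ be the bound given by $\cA$ for the branch $z$. Then
$q_z\rest\zeta_0$ does not depend on $z$. Extend it to
$q^*\in\bbP_{\zeta_0}$ forcing $\dot\cB_\delta=\cB$ for some countable
$\cB\in\bV$. By \ref{tree}(c) there is $z$ such that $x_{z,j}\notin\cB$ for
all $j<n$. The condition $q^*\cup q_z\rest[\zeta_0,\xi)$ forces
$\dot X_j\cap\delta=x_{z,j}$, so it is as required.
\medskip

\noindent{\sc Case B:}\quad The type is II and $\xi=\zeta+1$.\\
We may assume that $\zeta\in\dom(p)$. For $q,q'\geq p$ and $\ell<2$, let
$q\approx_\ell q'$ mean that $q\rest\zeta=q'\rest\zeta$ and that $q(\zeta)$
and $q'(\zeta)$ have the same entries $\gamma$ and $a^\ell$. By \ref{freeze},
$\approx_\ell$ satisfies \ref{tree}(i). Call a condition {\em $\ell$--rigid\/}
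if no two $\approx_\ell$--equivalent extensions of it disagree on $\dot X_0$.
Rigidity passes to extensions.

\begin{claim}
No $p'\geq p$ is both $0$--rigid and $1$--rigid.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $p'$ is, and let $p'(\zeta)=(\gamma_0,a^0,a^1)$. If one of two
$\approx_\ell$--equivalent extensions of $p'$ decides
``$\beta\in\dot X_0$'', then by \ref{tree}(i) and rigidity the other decides
it in the same way. By $(\circledast)_4$ there are $q,q'\geq p'$ which
disagree on $\dot X_0$ and have the same restriction to $\zeta$. Increasing
the first entries, we may assume that $q(\zeta)=(\gamma,b^0,b^1)$ and
$q'(\zeta)=(\gamma,c^0,c^1)$. Keep the restriction to $\zeta$ fixed and
consider the chain
\[(\gamma,b^0,b^1)\approx_0(\gamma,b^0,a^1)\approx_1(\gamma,c^0,a^1)
\approx_0(\gamma,c^0,c^1).\]
By \ref{freeze}, all four conditions extend $p'$. So $q$ and $q'$ do not
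disagree, a contradiction.
\end{proof}

Thus, after strengthening $p$, there is $\ell$ such that no extension of $p$
is $\ell$--rigid. By symmetry let $\ell=0$. Apply \ref{tree} with every
$\sim_k$ equal to $\approx_0$. The sequence
$\langle p_{z\rest m}\rest\zeta:m<\omega\rangle$ is $N$--generic for
$\bbP_\zeta$ and does not depend on $z$. Neither does the trace $a^0$ at
$\zeta$. Let $a^1_z$ be the other trace at $\zeta$.

Take the bound in $\bbP_\zeta$ given by some $\cA$ with $a^0\in\cA$, and extend
it to force $\dot\cB_\delta=\cB$ for a countable $\cB\in\bV$. Choose $z$ with
$x_{z,0}\notin\cB$. Extend once more, to $q^*\in\bbP_\zeta$, so that
$a^1_z\in q^*(0)(\gamma)$ for some $\gamma>\delta$. Then
$q^*\cup\{(\zeta,(\gamma,a^0,a^1_z))\}$ is a condition. Indeed, the
requirement at $\alpha<\delta$ is inherited from the $p_{z\rest m}$, and at
$\alpha\in[\delta,\gamma]$ it is witnessed by $a^0$. This condition extends
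all the $p_{z\rest m}$, so it forces $\dot X_0\cap\delta\notin\dot\cB_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Force with an iteration of type I. The set $Y_\zeta$ is guessed by $\bar\cA$
at all accumulation points of the club added at coordinate $\zeta$. So
$\diamondsuit^*_{\omega_1}$ holds. Now apply \ref{chain} to
$\langle\bV_{1+\xi}:\xi<\omega_2\rangle$. Clause (a) follows from
$(\circledast)_2$ and $(\circledast)_3$, and clause (b) is \ref{escape}. If
$Y_\zeta=\emptyset$, then the $\zeta$th iterand consists of all closed bounded
subsets of $\omega_1$. It is atomless, $\sigma$--closed and of size
$\aleph_1$, which gives clause (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(5)]
Let $\bV$ be obtained by forcing with $\Col(\omega_1,{<}\kappa)$, where
$\kappa$ is inaccessible. By Silver's theorem (see \cite[Ch. 27]{J}), there is
no Kurepa tree in such an extension. Force over $\bV$ with an iteration of
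type II. The two sets added at coordinate $\zeta$ are unbounded subsets of
$Y_\zeta$, and at each $\alpha$ one of them is guessed by $\cA^*_\alpha$. So
$(\boxtimes)_{\omega_1}$ holds, and \ref{box} gives $\Char(\omega_1)$.

Call a condition $p$ {\em flat\/} if, for some $\gamma$, $p(0)$ has length
$\gamma+1$ and every other $p(\zeta)$ has first entry $\gamma$. The bounds in
$(\circledast)_3$ are flat, so flat conditions are dense. An increasing
$\omega$--sequence of flat conditions has a flat upper bound. If the ordinals
$\gamma$ are eventually constant, take the eventual value at each coordinate.
Otherwise use the formulas of $(\circledast)_3$, with their supremum as
$\delta$. Hence $\bbP_\zeta$ is equivalent to $\Add(\omega_1,1)$ for
$1\leq\zeta<\omega_2$. The Levy collapse absorbs this forcing, so no such
$\bV_\zeta$ has a Kurepa tree.

In the final model, let $T$ be a tree on $\omega_1$ of height $\omega_1$ with
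countable levels. It lies in some $\bV_\zeta$ with $\zeta<\omega_2$. For each
$\delta$, take the first level of $T$ above all the nodes in $\delta$, and let
$\cB_\delta$ consist of the sets $\{s<\delta:s<_Tt\}$ for $t$ on that level.
Then $\bar\cB\in\bV_\zeta$ is thin, and $X\cap\delta\in\cB_\delta$ for every
cofinal branch $X$ and every $\delta$. By \ref{escape}, no cofinal branch first
appears at a stage $\xi>\zeta$. So all of them lie in $\bV_\zeta$, and $T$ is
not a Kurepa tree.
\end{proof}

The extension of $\bL$ by $\Add(\omega_1,\omega_2)$ has a Kurepa tree and
satisfies $\Win(\omega_1)$. So even under $2^{\aleph_0}=\aleph_1$ and
$2^{\aleph_1}=\aleph_2$, the absence of Kurepa trees is neither necessary nor
sufficient for $\Win(\omega_1)$. We have not found an exact combinatorial
equivalent.

\begin{problem}
Assume GCH. Does the failure of $\Char(\lambda)$ imply $\Win(\lambda)$?
\end{problem}

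\begin{problem}
Is it consistent that Odd has a winning strategy in $\Game_D$ for every uniform
ultrafilter $D$ on $\omega_1$?
\end{problem}

\end{document}
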